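\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\bL}{\bar{\Lambda}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\val}{val}

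\begin{document}

\title[Coupling and comparison]{An Exact Coupling Criterion for Comparison for Path-dependent Integro-Differential Isaacs Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a controlled family of path-dependent L\'evy generators that is bounded and merely continuous on Skorohod space, together with the Isaacs equations of all games played with finitely many freely correlated copies of the associated process. These equations satisfy the comparison principle for semicontinuous viscosity solutions if and only if two slightly perturbed copies of the process can be kept close by a coupling, whatever the control. The same condition is equivalent to comparison for a single equation on the doubled space, to the existence of penalty functions for doubling variables, and to uniform stability of the values of all games with one copy. No convexity, ellipticity, or L\'evy--It\^o representation is assumed. Well-posedness follows, in particular, under an Osgood condition in a transport distance.
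\end{abstract}

\maketitle

\section{Introduction}

This paper asks when fully nonlinear path-dependent integro-differential equations satisfy a comparison principle. The basic example is the Isaacs equation
\begin{equation}\label{E:Isaacs}
-\partial_tu(t,\om)-\sup_\alpha\inf_\beta\big\{\mathcal{L}_{a(\alpha,\beta)}u(t,\om)+f_{\alpha\beta}(t,\om,u(t,\om))\big\}=0,
\end{equation}
where $t\in[0,T)$, $\om$ is a c\`adl\`ag path in $\R^d$, and, for a truncation function $\chi$,
\begin{align*}
\mathcal{L}_au&=b_a(t,\om)\cdot\partial_\om u+\tfrac12\tr\big(c_a(t,\om)\partial^2_{\om\om}u\big)\\
&\quad+\int\big[u(t,\om+z\one_{[t,T]})-u(t,\om)-\chi(z)\cdot\partial_\om u\big]K_a(t,\om,dz).
\end{align*}
Such equations describe non-Markovian control problems and games with jumps.

Viscosity solutions of second-order path-dependent equations were introduced by Ekren, Keller, Touzi, and Zhang \cite{EKTZ}. Keller \cite{Keller} carried the theory over to semilinear equations with jumps. His comparison theorem requires constant characteristics, a nondegenerate diffusion, and a finite L\'evy measure. Without jumps, fully nonlinear equations were treated by Ekren, Touzi, and Zhang \cite{ETZ}, by Ren, Touzi, and Zhang \cite{RTZ}, and, with pointwise test functions, by Zhou \cite{Zhou}, by Cosso, Gozzi, Rosestolato, and Russo \cite{CGRR}, and by Tang and Zhou \cite{TZ}. With jumps, Bandini and Keller \cite{BK} proved well-posedness for Bellman equations of piecewise deterministic processes, and Criens and Niemann \cite{CN} studied the regularity of value functions.

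In the Markovian case, comparison for operators in L\'evy--It\^o form is due to Jakobsen and Karlsen \cite{JK} and to Barles and Imbert \cite{BI}. It is well known that doubling variables corresponds to coupling two processes; see Porretta and Priola \cite{PP} on the method of Ishii and Lions \cite{IL}. The closest predecessors of our work use this correspondence to reach other kernels. Guillen, Mou, and \'Swi\k{e}ch \cite{GMS} couple L\'evy measures by optimal transport. Della Corte, Fuchs, Kraaij, and Nendel \cite{DFKN} assume a coupling of generators that controls the squared distance. These are sufficient conditions. To our knowledge, no converse has been proved, even for Markovian diffusions.

We give a condition that is both necessary and sufficient. Run two Euler schemes from the same path. At each step, an opponent chooses a common control and perturbs the two generators by at most $\delta$, and then we choose how to couple the two increments. The \emph{coupling condition} says that we can keep the paths close as the step size and then $\delta$ tend to zero. Theorem~\ref{T:Main} shows that it is equivalent to each of the following:
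\begin{itemize}
\item comparison for \eqref{E:Isaacs} and for its versions with any number of copies of the process, whose correlation is chosen by the minimizing player;
\item comparison for one particular equation with two copies;
\item uniform stability of the values of all games with one copy;
\item existence of penalty functions on the doubled space.
\end{itemize}
Thus two copies decide the question for any number of copies, and whenever comparison holds for this class, a penalty function certifies it. Theorem~\ref{T:Criteria} gives explicit criteria. They cover degenerate, nonconvex equations with infinite jump activity and coefficients that are Lipschitz in the uniform norm.

The criterion is exact for the class of equations generated by $(\mathcal{L}_a)$. We do not claim that it is necessary for each individual equation \eqref{E:Isaacs}. Our data are continuous in a Skorohod topology, and our solutions are defined by pointwise test functions, not by optimal stopping as in \cite{Keller}.

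The main analytic step is Theorem~\ref{T:Margin}. It needs no structure condition and states that subsolutions lie below the supersolutions of any slightly enlarged operator. Since the path space is not locally compact, we carry a violation of this inequality forward in time along two nearly identical paths. Each step is a finite-dimensional problem, and explicit barriers built from exit times provide compactness.

Several of our tools are adapted from elsewhere. Freezing paths between exit times comes from \cite{EKTZ,ETZ}, the use of the Borwein--Preiss principle \cite{BP} on path space from \cite{Zhou,CGRR}, relaxed limits of schemes from Barles and Souganidis \cite{BS}, and perturbation of coefficients from Krylov \cite{Krylov}. Our penalty functions are values of games like those of Kohn, Imbert, and Serfaty \cite{KS,IS}. The recursion in the coupling condition is a controlled version of bicausal transport \cite{BBLZ,BNT} and is known in computer science as a bisimulation metric \cite{vBW,dAMRS}; see \cite{CCP} for continuous time and \cite{KL} for couplings of L\'evy generators. Proposition~\ref{P:Games} adapts the logical characterization of such metrics.

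Section~2 fixes the setting, and Section~3 states the results. Section~4 contains a partial comparison principle, the barriers, and a stability lemma. Theorem~\ref{T:Margin} is proved in Section~5 and the main theorem in Section~6. Section~7 treats the explicit criteria and a counterexample. Two lemmas on L\'evy generators are proved in Appendix~A.

\section{Setup}

\subsection{Notation and preliminaries}
Fix $T>0$ and $d\in\N$. For $\ph\in C^3_b(\R^m)$, let $\norm{\ph}$ be the largest of the supremum norms of $\ph$ and of its derivatives up to order three. In every dimension, put $\chi(z):=z/(1\vee|z|)$ and $g(z):=|z|^2/(1+|z|^2)$, and fix a smooth function $\vartheta$ with values in $[0,1]$ such that $\vartheta(0)=0$ and $\vartheta(z)=1$ for $|z|\ge1$.

Let $\fL_m$ be the set of functionals
\[
\ell\ph=b\cdot\nabla\ph(0)+\tfrac12\tr(c\nabla^2\ph(0))+\int[\ph(z)-\ph(0)-\chi(z)\cdot\nabla\ph(0)]\,K(dz)
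\]
on $C^3_b(\R^m)$, where $(b,c,K)$ is a L\'evy triplet. We give $\fL_m$ the dual norm. Let $\mu^\ell_h$ be the law at time $h$ of the L\'evy process with this triplet. For a probability measure $\gamma$, define $\gamma^{[h]}\in\fL_m$ by $\gamma^{[h]}\ph:=h^{-1}(\int\ph\,d\gamma-\ph(0))$.

\begin{lemma}\label{L:Levy}
\textup{(a)} We have $\ell_k\to\ell$ if and only if $\mu_1^{\ell_k}\to\mu_1^\ell$ weakly. A set $\cM\subset\fL_m$ is relatively compact if and only if $\{\mu^\ell_1:\ell\in\cM\}$ is tight. In that case, $|\ell\ph|\le C\norm{\ph}_{C^2}$ and $\lim_{s\to\infty}K(|z|>s)=0$, uniformly on $\cM$.

\textup{(b)} If $\ell_k\to\ell$ and $h_k\to0$, then $(\mu_{h_k}^{\ell_k})^{[h_k]}\to\ell$.
\end{lemma}

For $\ell=(\ell^1,\dots,\ell^n)\in(\fL_d)^n$, let $\Pi(\ell)$ be the set of all $\pi\in\fL_{nd}$ whose image under the $i$th projection is $\ell^i$ for each $i$. Let $\Gamma_h(\ell)$ be the set of probability measures on $\R^{nd}$ with marginals $\mu_h^{\ell^i}$. Both sets are nonempty and compact. For bounded Borel functions $w$, put
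\[
\mathbf{T}_\ell w:=\inf_{\gamma\in\Gamma_h(\ell)}\int w\,d\gamma .
\]

\subsection{Path space}
Let $\bL_m$ be the set of pairs $p=(t_p,\om^p)$, where $t_p\in[0,T]$ and $\om^p\in\mathbb{D}([0,T+1],\R^m)$ is constant on $[t_p,T+1]$. Put $x_p:=\om^p_{t_p}$ and $\Lambda_m:=\{p\in\bL_m:t_p<T\}$. We use the metric
\[
\dist(p,q):=|t_p-t_q|+\inf_\lambda\big(\norm{\lambda-\mathrm{id}}_\infty\vee\norm{\om^p\circ\lambda-\om^q}_\infty\big),
\]
where $\lambda$ runs through the increasing homeomorphisms of $[0,T+1]$. If $t_p=t_q$, we also put $D(p,q):=\norm{\om^p-\om^q}_\infty\wedge1$. Points of $\bL_{nd}$ are written as $P=(p^1,\dots,p^n)$. The projections $P\mapsto p^i$ are continuous, and $D$ is continuous on $\bL_{2d}$.

Write $p\preceq q$ if $t_p\le t_q$ and $\om^p=\om^q$ on $[0,t_p]$. In this case, let
\[
\osc(p,q):=\sup\{|\om^q_s-x_p|:t_p\le s<t_q\},\qquad \osc(p,p):=0.
\]
A jump at time $t_q$ is not counted. Given a step size $h\le T-t_p$, put
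\[
p\oplus z:=(t_p+h,\ \om^p+z\one_{[t_p+h,T+1]}),
\]
so that $\osc(p,p\oplus z)=0$. If $t_p+r^2<T$, define the \emph{cell}
\[
C_r(p):=\{q\succeq p:\osc(p,q)\le r,\ t_q\le t_p+r^2\}.
\]
Its boundary $\partial C_r(p)$ consists of its points with $t_q=t_p+r^2$ or $|x_q-x_p|\ge r$. Its other points are called interior.

A function is \emph{left (upper semi)continuous} if it is (upper semi)continuous along all sequences $p_k\preceq p$ with $(t_{p_k},x_{p_k})\to(t_p,x_p)$. Such sequences converge to $p$ under $\dist$.

\subsection{Standing assumptions}
Let $A$ be a nonempty set of controls.

\begin{assumption}\label{A:Main}
The set $\cK\subset\fL_d$ is compact, and
\begin{equation}\label{E:Small}
\lim_{s\downarrow0}\sup_{\cK}\int_{|z|\le s}|z|^2K(dz)=0.
\end{equation}
The maps $L_a:\bL_d\to\cK$, $a\in A$, satisfy $\sup_a\norm{L_a(q)-L_a(p)}\to0$ as $q\to p$, for every $p$.
\end{assumption}

\begin{lemma}[Consistency]\label{L:Cons}
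Fix $n$. There is a function $e$, with $e(h,\delta)\to0$ as $(h,\delta)\to(0,0)$, such that the following holds. If $\ell,\ell'\in\cK^n$ and $\max_i\norm{\ell^i-\ell'^i}\le\delta$, then the Hausdorff distance between $\{\gamma^{[h]}:\gamma\in\Gamma_h(\ell)\}$ and $\Pi(\ell')$ is at most $e(h,\delta)$. In particular, $\Pi$ is continuous on $\cK^n$, and
\begin{equation}\label{E:Cons}
\Big|\mathbf{T}_\ell\ph-\ph(0)-h\min_{\pi\in\Pi(\ell')}\pi\ph\Big|\le h\,e(h,\delta)\norm{\ph}.
\end{equation}
\end{lemma}

\begin{definition}
An \emph{Isaacs operator in $n$ copies} is a map
\begin{equation}\label{E:F}
F(P,y,\ph):=\sup_\alpha\inf_\beta\Big\{\min_{\pi\in\Pi(L_{a^1}(p^1),\dots,L_{a^n}(p^n))}\pi\ph+f_{\alpha\beta}(P,y)\Big\}
\end{equation}
on $\bL_{nd}\times\R\times C^3_b(\R^{nd})$. Here $\alpha$ and $\beta$ run through arbitrary nonempty sets, and $a^i=a^i(\alpha,\beta)\in A$. The functions $f_{\alpha\beta}$ are nonincreasing and uniformly Lipschitz in $y$, and equicontinuous in $P$ for each $y$. The differences $f_{\alpha\beta}(P,0)-f_{\alpha\beta}(P',0)$ are uniformly bounded, and $F(\cdot,0,0)$ is finite.
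\end{definition}

The case $n=1$ is \eqref{E:Isaacs}, with $\ph(z)=u(t,\om+z\one_{[t,T]})$. An example with $n=2$ is the \emph{coupling operator}
\[
\widehat F(P,\ph):=\sup_{a\in A}\ \min_{\pi\in\Pi(L_a(p),L_a(p'))}\pi\ph,\qquad P=(p,p').
\]
By Lemma~\ref{L:Cons}, Isaacs operators are continuous in $P$.

\section{Viscosity solutions and main results}

Call $F:\bL_m\times\R\times C^3_b(\R^m)\to\R$ \emph{admissible} if $F(\cdot,0,0)$ is bounded, $F$ is nonincreasing and uniformly Lipschitz in $y$, and, for some compact $\cM\subset\fL_m$,
\begin{equation}\label{E:Dom}
F(p,y,\ph+\psi)\le F(p,y,\ph)+\max_{\ell\in\cM}\ell\psi .
\end{equation}
Then $F$ is Lipschitz in $\ph$ for the $C^2$ norm, and adding a constant to $\ph$ does not change it. Isaacs operators are admissible with $\cM=\cK_n:=\bigcup_{\ell\in\cK^n}\Pi(\ell)$.

For $\ph\in C^3_b(\R^{1+m})$, write $\ph(q):=\ph(t_q,x_q)$ and $\ph_q:=\ph(t_q,x_q+\cdot)$. Formulas for such functions are tacitly cut off for large $|t|$.

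\begin{definition}
We say that $\ph\in C^3_b(\R^{1+m})$ is an \emph{upper test function} for $u$ at $p\in\Lambda_m$ if, for some $r,C>0$,
\[
(u-\ph)(q)\le(u-\ph)(p)+C\osc(p,q)^3\qquad\text{for all }q\in C_r(p).
\]
The function $u$ satisfies the \emph{subsolution inequality} for $F$ at $p$ if
\[
\partial_t\ph(p)+F(p,u(p),\ph_p)\ge0
\]
for all such $\ph$. A \emph{viscosity subsolution} is a bounded upper semicontinuous function on $\bL_m$ that satisfies this inequality on $\Lambda_m$. A function $v$ is a \emph{viscosity supersolution} if $-v$ is a subsolution for the admissible operator $-F(p,-y,-\ph)$. A \emph{viscosity solution} is both. We say that $F$ \emph{satisfies comparison} if $u\le v$ whenever $u$ is a subsolution, $v$ is a supersolution, and $u\le v$ at time $T$.
\end{definition}

\begin{remark}\label{R:Classical}
Classical subsolutions satisfy the subsolution inequality. More precisely, suppose that $u(p\oplus z)\to\psi(z)$ as $h\downarrow0$ with $\psi\in C^3_b$, and that $(u(p\oplus0)-u(p))/h\to\partial_tu(p)$. Taking $q=p\oplus z$ shows that any upper test function satisfies $\partial_t\ph(p)\ge\partial_tu(p)$ and that $\psi-\ph_p$ is maximal at $0$. By \eqref{E:Dom}, $F(p,y,\psi)\le F(p,y,\ph_p)$.
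\end{remark}

The main theorem involves three more objects. For $\delta>0$, let
\[
\cN_\delta(p,a):=\{\ell\in\cK:\norm{\ell-L_a(p)}<\delta\},\qquad\cN_0(p,a):=\{L_a(p)\}.
\]

\begin{definition}[Coupling distance]
For $h,\delta>0$, define $W=W_{h,\delta}$ on $\bL_{2d}$ by $W:=D$ at times $t>T-h$ and otherwise by
\[
W(p,p'):=\sup_{a\in A}\ \sup_{\substack{\ell\in\cN_\delta(p,a)\\ \ell'\in\cN_\delta(p',a)}}\ \min_{\gamma\in\Gamma_h(\ell,\ell')}\int W(p\oplus z,p'\oplus z')\,\gamma(dz,dz').
\]
\end{definition}

The constraints on $\ell,\ell'$ are open in $(p,p')$, and $\Gamma_h(\ell,\ell')$ is compact. By induction, $W$ is therefore lower semicontinuous in the uniform norm at each fixed time, and the minimum is attained. Clearly, $D\le W\le1$.

\begin{definition}[Games]
Fix $h,\delta>0$. A \emph{game} at a time $t>T-h$ is a function $\xi$ on $\{p\in\bL_d:t_p=t\}$ with $|\xi(p)-\xi(p')|\le D(p,p')$. Its values are $\val^\pm_\xi:=\xi$. A game at a time $t\le T-h$ is a finite matrix $\fg=(a_{ij},\fg_{ij})$ of controls and games at time $t+h$. We put
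\[
\val^+_\fg(p):=\max_i\min_j\sup_{\ell\in\cN_\delta(p,a_{ij})}\int\val^+_{\fg_{ij}}(p\oplus z)\,\mu^\ell_h(dz)
\]
and define $\val^-_\fg$ in the same way with an infimum over $\ell$.
\end{definition}

Thus the payoff is Lipschitz in the path and depends arbitrarily on the moves. The difference $\val^+_\fg-\val^-_\fg$ measures the effect of errors of size $\delta$ in the generator.

\begin{definition}[Penalty functions]
A bounded function $\Phi$ on $\bL_{2d}$ is an \emph{$(h,R)$-penalty} if $\Phi\ge D$ at times $t>T-h$ and if, for each $P$ with $t_P\le T-h$, there is a $\ph\in C^3_b(\R^{2d})$ with
\[
\norm{\ph}\le R,\qquad\Phi(P\oplus\cdot)\le\ph,\qquad\ph(0)+h\widehat F(P,\ph)\le\Phi(P).
\]
\end{definition}

These functions take the place of $e^{C(T-t)}|x-x'|^2/\eps$ in the usual doubling argument.

\begin{theorem}[Coupling and comparison]\label{T:Main}
Under Assumption~\ref{A:Main}, the following are equivalent.
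\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item The coupling condition holds: for every $p\in\Lambda_d$,
\[
\lim_{\delta\downarrow0}\limsup_{h\downarrow0}W_{h,\delta}(p,p)=0.
\]
\item For every $n$, every Isaacs operator in $n$ copies satisfies comparison.
\item The coupling operator $\widehat F$ satisfies comparison.
\item For every $p\in\Lambda_d$, with $\fg$ running through all games at time $t_p$,
\[
\lim_{\delta\downarrow0}\limsup_{h\downarrow0}\sup_\fg\big(\val^+_\fg(p)-\val^-_\fg(p)\big)=0.
\]
\item For every $p\in\Lambda_d$ and $\eps>0$, there is an $R$ such that, for all small $h$, some $(h,R)$-penalty satisfies $\Phi(p,p)\le\eps$.
\end{enumerate}
\end{theorem}

Since (iii) does not involve $\cK$, none of these properties depends on its choice.

\begin{theorem}[Well-posedness]\label{T:WP}
Assume the coupling condition. Let $F$ be an Isaacs operator in $n$ copies and let $\xi\in C_b(\bL_{nd})$. Then there is exactly one viscosity solution equal to $\xi$ at time $T$. The Euler scheme \eqref{E:Scheme} with $\delta=0$ converges to it uniformly on compact sets.
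\end{theorem}

For admissible operators, write $F\prec G$ if, for all $Y,\eta>0$, each point of $\bL_m$ has a neighborhood $O$ such that
\[
F(p,y,\ph)\le G(q,y,\ph)+\eta\qquad\text{for all }p,q\in O,\ |y|\le Y,\ \ph\in C^3_b(\R^m).
\]

\begin{theorem}[Comparison with a margin]\label{T:Margin}
Let $F\prec G$. If $u$ is a subsolution for $F$, $v$ is a supersolution for $G$, and $u\le v$ at time $T$, then $u\le v$.
\end{theorem}

To state explicit criteria, let $\hat\pi$ be the image of $\pi\in\fL_{2d}$ under $(z,z')\mapsto z-z'$, let $(\hat b,\hat c,\hat K)$ be its triplet, and put
\[
[\pi]_s:=|\hat b|+\frac{\tr\hat c}{s}+\int\min\Big\{\frac{|z|^2}{s},|z|,1\Big\}\hat K(dz),\qquad s>0.
\]

\begin{theorem}[Explicit criteria]\label{T:Criteria}
Let $\rho:(0,1]\to(0,\infty)$ be nondecreasing. The coupling condition holds in each of the following cases.

\textup{(a)} We have $\int_0^1dr/\rho(r)=\infty$. For all $a$ and all $(p,p')\in\Lambda_{2d}$ with $r:=D(p,p')>0$, some $\pi\in\Pi(L_a(p),L_a(p'))$ satisfies $[\pi]_r\le\rho(r)$.

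\textup{(b)} We have $\rho(0+)=0$ and $L_a(p)=\frac\lambda2\Delta+L'_a(t_p,x_p)$, with $\lambda>0$ and $L'_a(t,x)\in\fL_d$. For all $a$, $t$, and $r:=|x-x'|\in(0,1]$, some $\pi\in\Pi(L'_a(t,x),L'_a(t,x'))$ satisfies $[\pi]_r\le\rho(r)$.
\end{theorem}

\begin{example}
Write $D=D(p,p')$. Case (a) holds with $\rho(r)=Cr$ for sums of the following terms, with constants uniform in $a$.
\begin{enumerate}
\item A drift $b$ and a diffusion matrix $\sigma\sigma^\top$, where $b$ and $\sigma$ are Lipschitz for $D$. Use the same Brownian motion in both copies.
\item Fully compensated bounded jumps $j(p,\zeta)$, driven by a Poisson measure with intensity $\nu$, where $\int|j(p,\cdot)-j(p',\cdot)|^2d\nu\le CD^2$. Use the same Poisson measure.
\item Kernels on the unit ball that admit a transport plan, in the sense of \cite{GMS}, with $|z-z'|^\theta$-cost at most $CD^\theta$ for some $\theta\in[1,2]$. Note that $\min\{|z|^2/D,|z|\}\le D^{1-\theta}|z|^\theta$.
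\item Kernels with $\int(|z|\wedge1)\,|K(p)-K(p')|(dz)\le CD$. Let the copies share the jumps of $K(p)\wedge K(p')$.
\end{enumerate}
A bounded semilinear term $f(p,y,z,k)$ as in \cite{Keller}, Lipschitz in $(z,k)$ and nondecreasing in the jump argument $k$, equals
\[
\sup_{z_0,k_0}\ \inf_{|\zeta|\le C,\ 0\le\theta\le C}\{f(p,y,z_0,k_0)+\zeta\cdot(z-z_0)+\theta(k-k_0)\}.
\]
Hence the equations in the comparison theorem of \cite{Keller} have the form \eqref{E:Isaacs}, with generators that do not depend on the path. For them, $[\pi]_r=0$.
\end{example}

\section{Partial comparison and stability}

The results of this section have counterparts for supersolutions, obtained by changing signs.

\subsection{Partial comparison}

\begin{lemma}\label{L:Partial}
Let $F$ be admissible. Let $u:C_r(p)\to\R$ be bounded above and left upper semicontinuous, and let it satisfy the subsolution inequality at all interior points. Suppose that $\ph\in C^3_b(\R^{1+m})$ and $(u-\ph)(p)>\sup_{\partial C_r(p)}(u-\ph)$. Then, for each $\eta>0$, there is an interior point $q$ with
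\[
(u-\ph)(q)\ge(u-\ph)(p),\qquad\partial_t\ph(q)+F(q,u(q),\ph_q)\ge-\eta .
\]
\end{lemma}

\begin{proof}
All points below belong to $C_r(p)$. Fix $\lambda>0$, and put $r_k:=2^{-k}$, $\lambda_k:=16^{-k}\lambda$, $w_0:=u-\ph$, and $p_0:=p$. For $k\ge1$, choose $p_k\succeq p_{k-1}$ with
\[
w_{k-1}(p_k)\ge w_{k-1}(p_{k-1}),\qquad w_{k-1}(p_k)>\sup_{q\succeq p_{k-1}}w_{k-1}(q)-\lambda_k .
\]
Let $\psi_k(x):=\lambda_k\vartheta((x-x_{p_k})/r_k)$. For $q\succeq p_k$, put $J_k(q):=\psi_k(x_q)$ if $\osc(p_k,q)\le2r_k$, and $J_k(q):=\lambda_k$ otherwise. Set $w_k:=w_{k-1}-J_k$.

The numbers $m_k:=w_k(p_k)=w_{k-1}(p_k)$ increase to a finite limit $m_\infty$. If $q\succeq p_k$ and $w_k(q)\ge m_k$, then $J_k(q)<\lambda_k$, and hence
\begin{equation}\label{E:Near}
\osc(p_k,q)\le2r_k,\qquad|x_q-x_{p_k}|<r_k.
\end{equation}
This applies to $q=p_j$ for $j\ge k$. So either $(p_k)$ is eventually equal to some $p^*$, or these points define a path on $[0,\lim t_{p_k})$ that has a left limit at the endpoint. In the second case, let $p^*$ be its continuous extension to that endpoint. Then $p^*\in C_r(p)$ and $J_k(p_j)\to J_k(p^*)$ as $j\to\infty$. Left upper semicontinuity gives $w_k(p^*)\ge m_\infty$, so \eqref{E:Near} also holds for $q=p^*$.

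Put $w_\infty:=w_0-\sum_kJ_k$. Then $w_\infty(p^*)\ge m_\infty$, while $w_\infty(q)\le m_k+\lambda_k$ for all $q\succeq p^*$ and all $k$. Thus $p^*$ maximizes $w_\infty$ over $\{q\succeq p^*\}$. It is interior because $w_0(p^*)\ge w_0(p)$.

If $\osc(p^*,q)\le r_k$, then $\osc(p_k,q)\le2r_k$ by \eqref{E:Near}. Therefore
\[
J_k(q)\le\psi_k(x_q)+\lambda_kr_k^{-3}\osc(p^*,q)^3\qquad\text{for }q\succeq p^*,
\]
with equality at $p^*$. Since $\sum_k\lambda_kr_k^{-3}=\lambda$, the function $\ph+\sum_k\psi_k$ is an upper test function at $p^*$, and $\norm{\sum_k\psi_k}\le C\lambda$. Take $q=p^*$ with $\lambda$ small.
\end{proof}

\subsection{Barriers}
For $p\preceq q$ and $s>0$, the \emph{$s$-exit times} of $\om=\om^q$ after $p$ are $\tau_0:=t_p$ and $\tau_{i+1}:=\inf\{t>\tau_i:|\om_t-\om_{\tau_i}|\ge s\}$. Only finitely many of them are finite, and these do not exceed $t_q$.

\begin{lemma}\label{L:Barrier}
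Let $\cM\subset\fL_m$ be compact and let $M,\eta>0$. There are constants $C_N$ and $\kappa_j\in(0,1)$ and, for all $p\in\bL_m$ and $N\in\N$, a left continuous function $B=B_{N,p}:\{q\succeq p\}\to[0,\infty)$ with $B(p)\le\eta$, such that the following holds.

\textup{(a)} For each $q\succeq p$, there is a $\psi$ with $\norm{\psi}\le C_N$ and
\begin{equation}\label{E:Super}
\partial_t\psi(t,x)+\max_{\ell\in\cM}\ell[\psi(t,x+\cdot)]\le0\qquad\text{on }[t_q,T]\times\R^m
\end{equation}
such that $B(q')-B(q)=\psi(q')-\psi(q)$ whenever $q'\succeq q$ and $\osc(q,q')$ is small enough, depending on $q$.

\textup{(b)} If $B(q)<M$ and $j\le N$, then the finite $2^{-j}$-exit times are more than $\kappa_j$ apart.

\textup{(c)} If $p_k\to p$, $N_k\to\infty$, and $B_{N_k,p_k}(q_k)<M$, then a subsequence of $(q_k)$ converges to a point $q\succeq p$ with $\osc(p,q)\le\limsup_k\osc(p_k,q_k)$.
\end{lemma}

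\begin{proof}
Put $c_s:=\sup_{\ell\in\cM,\,x}|\ell[\vartheta((x+\cdot)/s)]|$. By Lemma~\ref{L:Levy}(a), $c_s\to0$ as $s\to\infty$. Choose $R$ with $Mc_RT\le\eta/2$. For $q=(t,\om)$ with first $R$-exit time $\tau$, set
\[
B^0(q):=M\vartheta((\om_{t\wedge\tau}-x_p)/R)+Mc_R(T-t).
\]

Next fix $j\ge1$ and $s=2^{-j}$. Let $\varpi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Choose $\kappa=\kappa_j$ so small that $\lambda:=2Mc_s\kappa$ satisfies $\lambda(1+c_sT)\le2^{-j-1}\eta$. The function
\[
\Psi(\sigma,z):=\big(M\varpi(\sigma/\kappa)+\lambda\big)\vartheta(z/s)+Mc_s\int_\sigma^\infty\varpi(r/\kappa)\,dr-\lambda c_s\sigma
\]
satisfies the inequality in \eqref{E:Super}, and $\Psi(0,0)\le\lambda$. With the $s$-exit times $\tau_i$, put
\[
B^j(q):=\lambda(1+c_sT)+\sum_{i:\,\tau_i\le t}\big[\Psi(t\wedge\tau_{i+1}-\tau_i,\ \om_{t\wedge\tau_{i+1}}-\om_{\tau_i})-\Psi(0,0)\big].
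\]
Let $\sigma$ be the time argument of a summand. If $\tau_{i+1}\le t$, then $\vartheta=1$ in that summand, so it is at least $M\one_{\{\sigma\le\kappa\}}-\lambda c_s\sigma$. The last summand is at least $-\lambda-\lambda c_s\sigma$. Hence $B^j\ge0$, and $B^j\ge M$ if two exit times are at most $\kappa$ apart.

Set $B:=B^0+\dots+B^N$. Then $B(p)\le\eta$ and (b) holds. Between two exit times, including both endpoints, each $B^j$ is given by a single smooth function of $(t,x)$. This yields left continuity. It also yields (a), since no exit occurs in $(t_q,t_{q'})$ when $\osc(q,q')$ is small.

For (c), we use the compactness criterion in \cite[Theorem~12.3]{Bill}. The paths $\om^{q_k}$ are uniformly bounded because $B^0(q_k)<M$. Fix $j$. Since $(p_k)$ converges, each $\om^{p_k}$ has a partition into half-open intervals on which its oscillation is at most $2^{-j}$, with lengths bounded below uniformly in $k$. Keep the partition points up to $t_{p_k}$, and add the finite $2^{-j}$-exit times $\tau_1,\tau_2,\dots$ and $T+1$. If $N_k\ge j$, the lengths are still bounded below by (b), and the oscillations of $\om^{q_k}$ are at most $3\cdot2^{-j}$. So a subsequence converges to some $q$.

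The paths converge pointwise outside a countable set. Hence $\om^q=\om^p$ on $[0,t_p)$, and $|\om^q-x_p|\le2^{-j}$ on $(t_p,t_p+\kappa_j)$ for every $j$. Right continuity gives $q\succeq p$. The bound on $\osc(p,q)$ follows in the same way.
\end{proof}

\subsection{Stability}

\begin{lemma}\label{L:Stab}
Let $F$ and $G$ be admissible, with $\limsup_{q\to p}F(q,y,\ph)\le G(p,y,\ph)$ for all $p,y,\ph$. Let $h_k\to0$, $\eps_k\to0$, and $R_k\to\infty$. Let $u_k$ be uniformly bounded functions on $\bL_m$ such that, with step size $h_k$, for $t_p\le T-h_k$ and $\norm{\ph}\le R_k$,
\begin{equation}\label{E:S}
u_k(p\oplus\cdot)\le\ph\quad\Longrightarrow\quad u_k(p)\le\ph(0)+h_k\big[F(p,u_k(p),\ph)+\eps_k\big].
\end{equation}
Then $\bar u(p):=\limsup_{k\to\infty,\,q\to p}u_k(q)$ is a subsolution for $G$. If $\xi\in C_b(\bL_m)$ and $u_k\le\xi$ at times $t>T-h_k$, then $\bar u\le\xi$ at time $T$.
\end{lemma}

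\begin{proof}
\textit{Step 1.} Suppose that $\ph$ is an upper test function for $\bar u$ at $p$, with $\ph(p)=\bar u(p)$ and $\partial_t\ph(p)+G(p,\bar u(p),\ph_p)<0$. This remains true after we add $\theta[t-t_p+g(x-x_p)]$ to $\ph$, with $\theta>0$ small. For small $r$, we then have $\bar u-\ph\le-\theta r^2/2+Cr^3$ on $\partial C_r(p)$. We can therefore fix $\eta>0$, then $r\in(0,1)$, and then $\eta'\in(0,\eta/4)$ such that
\begin{gather}
\partial_t\ph(q)+F(q,y,\ph_q)\le-\eta\quad\text{if }\dist(p,q)\le3r\text{ and }y\ge\ph(q)-\eta,\label{E:Strict}\\
\bar u-\ph\le-3\eta'\quad\text{on }\partial C_r(p).\label{E:Bdry}
\end{gather}
Along a subsequence, choose $p_k\to p$ with $u_k(p_k)\to\bar u(p)$. Take the barriers for the set $\cM$ in \eqref{E:Dom}, with initial value at most $\eta'$ and with $M>\sup_k\norm{u_k}_\infty+\norm{\ph}+2\eta'$. Fix $N$ and put $w:=u_k-\ph-B_{N,p_k}$. For large $k$, we have $w(p_k)\ge-2\eta'$.

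Let $q$ be an interior point of $C_r(p_k)$ with $w(q)\ge-2\eta'$. We claim that $w(q\oplus z)>w(q)$ for some $z$, provided that $k$ is large, depending on $N$ but not on $q$. Otherwise, with $\psi$ from Lemma~\ref{L:Barrier}(a),
\[
u_k(q\oplus z)\le u_k(q)+(\ph+\psi)(t_q+h_k,x_q+z)-(\ph+\psi)(q)\qquad\text{for all }z.
\]
Then \eqref{E:S}, \eqref{E:Dom}, and \eqref{E:Super} give
\[
0\le\partial_t\ph(q)+F(q,u_k(q),\ph_q)+\eps_k+C'_Nh_k,
\]
which contradicts \eqref{E:Strict} for large $k$.

Start at $p_k$ and apply the claim until the point is no longer interior. We reach $q_k$ with $w(q_k)\ge-2\eta'$, $\osc(p_k,q_k)\le r$, and $t_{q_k}\le t_{p_k}+r^2+h_k$. Moreover, $t_{q_k}\ge t_{p_k}+r^2$ or $|x_{q_k}-x_{p_k}|\ge r$. Also $B_{N,p_k}(q_k)<M$. Let $N\to\infty$ and $k=k(N)\to\infty$. By Lemma~\ref{L:Barrier}(c), a subsequence converges to some $q\in\partial C_r(p)$ with $(\bar u-\ph)(q)\ge-2\eta'$. This contradicts \eqref{E:Bdry}.

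\textit{Step 2.} Let $t_p=T$, choose $p_k$ as before, and fix $r>0$. Put $M:=2\sup_k\norm{u_k}_\infty+1$ and
\[
\ph(t,x):=M\vartheta((x-x_{p_k})/r)+C(T-t).
\]
Here $C$ is independent of $k$ and so large that $\partial_t\ph(q)+F(q,y,\ph_q)\le-1$ for all $q$ and $|y|\le M$. The argument of Step~1, without a barrier, gives a chain from $p_k$ to a point $q_k$ with $t_{q_k}>T-h_k$ along which $u_k-\ph$ increases. For large $k$, the choice of $M$ keeps the chain within distance $r$ of $x_{p_k}$. Hence $\limsup_k\dist(q_k,p)\le r$ and $u_k(p_k)-C(T-t_{p_k})\le\xi(q_k)$. Let $k\to\infty$ and then $r\to0$.
\end{proof}

\section{Comparison with a margin}

For $p\preceq p'$, write $\iota(p,p'):=(t_{p'}-t_p,\,x_{p'}-x_p)\in\R^{1+m}$. The next lemma extends two paths by nearly equal increments while nearly preserving $u-v$.

\begin{lemma}\label{L:Step}
Let $F$ and $G$ be admissible, let $M,\eta,r>0$, and let $t_p\vee t_q<T-r$. Let $u\le M$ be left upper semicontinuous on $\{p'\succeq p\}$ and satisfy the subsolution inequality for $F-\eta$ there. Let $v$ be a supersolution for $G$ with $|v|\le M$. Suppose that $u(p)>v(q)$ and that
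\[
F(p',y,\cdot)\le G(q',y,\cdot)+\eta/2\quad\text{if }\dist(p,p')\le2r,\ \dist(q,q')\le2r,\ |y|\le M.
\]
Then, for each $\eps>0$, there are $p'\succeq p$ and $q'\succeq q$ such that
\begin{gather*}
\osc(p,p')\vee\osc(q,q')\le r,\qquad|\iota(p,p')-\iota(q,q')|\le\eps,\\
u(p')-v(q')\ge u(p)-v(q)-\eps,
\end{gather*}
and each of the two increments has a time or space component of modulus at least $r/2$.
\end{lemma}

\begin{proof}
\textit{Step 1 (Reduction to finite dimensions).} Put $S:=[0,r]\times\R^m$ and $Q:=[0,r)\times\{|x|<r\}$. For $z\in S$, let
\begin{align*}
U_0(z)&:=\sup\{u(p'):p'\succeq p,\ \osc(p,p')\le r,\ \iota(p,p')=z\},\\
V_0(z)&:=\inf\{v(q'):q'\succeq q,\ \osc(q,q')\le r,\ \iota(q,q')=z\}.
\end{align*}
Outside $S$, and where these sets are empty, put $U_0:=-\infty$ and $V_0:=\infty$. Let $U$ be the upper semicontinuous envelope of $U_0\vee(-M-1)$, and let $V$ be the lower semicontinuous envelope of $V_0\wedge(M+1)$. Define
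\[
H(y,\ph):=\sup_{\dist(p,p')\le2r}F(p',y,\ph),\qquad H'(y,\ph):=\inf_{\dist(q,q')\le2r}G(q',y,\ph).
\]
For $z=(t,x)$, write $\ph_z:=\ph(t,x+\cdot)$. We claim that if $U-\ph$ has a global maximum at $z\in Q$ and $U(z)>-M-1$, then
\begin{equation}\label{E:U}
\partial_t\ph(z)+H(U(z),\ph_z)\ge\eta .
\end{equation}

Indeed, assume $\ph(z)=U(z)$, put $\ph^\theta:=\ph+\theta g(\cdot-z)$, and evaluate these functions at $p'$ through $\iota(p,p')$. Choose points $p_k$ as in the definition of $U_0$, with $\iota(p,p_k)\to z$ and $u(p_k)\to U(z)$. For small $s$ and large $k$, all points of $C_s(p_k)$ enter the definition of $U_0$, and the interior ones are within distance $2r$ of $p$. Thus $u-\ph^\theta$ is bounded above on $\partial C_s(p_k)$ by a negative constant independent of $k$, whereas $(u-\ph^\theta)(p_k)\to0$. Lemma~\ref{L:Partial} gives interior points $p'_k$ with $(u-\ph^\theta)(p'_k)\to0$ and
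\[
\partial_t\ph^\theta(p'_k)+H(u(p'_k),\ph^\theta_{p'_k})\ge\eta-\theta .
\]
Letting $k\to\infty$, $s\to0$, and $\theta\to0$ proves \eqref{E:U}. Likewise, if $V-\ph$ has a global minimum at $z\in Q$ and $V(z)<M+1$, then
\begin{equation}\label{E:V}
\partial_t\ph(z)+H'(V(z),\ph_z)\le0 .
\end{equation}

\textit{Step 2 (Regularization).} We may assume $\eps<\min\{u(p)-v(q),r/2\}$. For $\lambda>0$, put
\begin{align*}
U^\lambda(z)&:=\max_{z'}\{U(z')-|z-z'|^2/\lambda\},\\
V_\lambda(z)&:=\min_{z''}\{V(z'')+|z-z''|^2/\lambda\}.
\end{align*}
The functions $U^\lambda$ and $-V_\lambda$ are bounded, Lipschitz, and semiconvex. Fix $\lambda$ so small that all optimizers $z',z''$ lie within $\eps/4$ of $z$. The closed set
\[
Z:=\{z:U^\lambda(z)-V_\lambda(z)\ge u(p)-v(q)-\eps/2\}
\]
contains $0$. For $z\in Z$, we have $U(z')-V(z'')\ge u(p)-v(q)-\eps/2>0$. Hence $-M\le V(z'')<U(z')\le M$, and $z',z''\in S$. If $z'\notin Q$ or $z''\notin Q$ for some $z\in Z$, then the definitions of $U$ and $V$ provide the required points $p'$ and $q'$.

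\textit{Step 3.} Suppose instead that $z',z''\in Q$ for every $z\in Z$. Then $Z$ is compact, so $U^\lambda-V_\lambda$ attains its maximum, which is at least $u(p)-v(q)$. Subtract a small multiple of a translate of $g$ to make the maximum strict, and then a small linear function, cut off away from the maximum point. By Jensen's lemma (\cite{Jensen}; see the proof of \cite[Lemma~A.3]{CIL}), the resulting global maximum points form a set of positive measure. By Alexandrov's theorem, $U^\lambda$ is twice differentiable at almost all of them. So, for each $\theta\in(0,\eps/4)$, there is a $\psi$ with $\norm{\psi}\le\theta$ such that $U^\lambda-V_\lambda-\psi$ has a global maximum at a point $z\in Z$ where $U^\lambda$ is twice differentiable.

Patch the second-order Taylor polynomial of $U^\lambda$ near $z$ with a mollification of $U^\lambda$ away from $z$. This gives $\ph\in C^3_b$ with $|\ph-U^\lambda|\le\theta g(\cdot-z)$. Then $U^\lambda-\ph^+$ has a global maximum at $z$, and $V_\lambda-\ph^-$ has a global minimum at $z$, where
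\[
\ph^+:=\ph+\theta g(\cdot-z),\qquad\ph^-:=\ph-\theta g(\cdot-z)-\psi .
\]
Translating these functions to $z'$ and $z''$ and using \eqref{E:U} and \eqref{E:V}, we get
\[
\eta\le\partial_t\psi(z)+H(U(z'),\ph^+_z)-H'(V(z''),\ph^-_z)\le\eta/2+C\theta .
\]
In the last step we used $U(z')>V(z'')$, monotonicity in $y$, the bound $H\le H'+\eta/2$, and \eqref{E:Dom}. The constant $C$ does not depend on $\ph$, so we have a contradiction for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Margin}]
Suppose that $4c_0:=u(p_0)-v(p_0)>0$. Put $M:=\norm{u}_\infty+\norm{v}_\infty$ and $\eta:=c_0/T$. Let $B=B_{N,p_0}$ be the barrier for the set $\cM$ belonging to $F$, with this $M$ and with $B(p_0)\le c_0$. By Lemma~\ref{L:Barrier}(a), \eqref{E:Dom}, and monotonicity in $y$, the function
\[
\tilde u(p):=u(p)-B(p)-\eta(T-t_p),\qquad p\succeq p_0,
\]
satisfies the subsolution inequality for $F-\eta$. It is left upper semicontinuous, and $\tilde u(p_0)-v(p_0)\ge2c_0$.

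Put $r:=6\cdot2^{-N}$. If $N$ is large, then every $p$ with $B(p)<M$ has the following two properties:
\begin{enumerate}
\item $F(p',y,\cdot)\le G(q',y,\cdot)+\eta/2$ for $|y|\le M$ and all $p',q'$ within distance $6r$ of $p$;
\item if $t_p\ge T-2r$ and $\dist(p,q)\le6r$, then $u(p)-v(q)<c_0$.
\end{enumerate}
Indeed, by Lemma~\ref{L:Barrier}(c), counterexamples with $N\to\infty$ would have a limit point. At that point, either $F\prec G$ or, by semicontinuity, the terminal inequality would fail. Fix such an $N$.

Put $q_0:=p_0$ and choose $\eps_j>0$ with $\sum_j\eps_j\le c_0\wedge r$. We obtain $(p_{j+1},q_{j+1})$ from $(p_j,q_j)$ by applying Lemma~\ref{L:Step} to $\tilde u$ and $v$ with $\eps=\eps_j$. Let us check that this is always possible. At stage $j$, we have $\tilde u(p_j)-v(q_j)\ge c_0$, so $B(p_j)<M$. Both sequences of times increase strictly, and
\[
|t_{p_i}-t_{q_i}|\vee|x_{p_i}-x_{q_i}|\le r\qquad\text{for }i\le j.
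\]
Consider the piecewise linear time change that maps each $t_{q_i}$ to $t_{p_i}$. It is within $r$ of the identity, and after it the two paths differ by at most $3r$. Thus $\dist(p_j,q_j)\le4r$. By (2), $t_{p_j}<T-2r$, and hence $t_{q_j}<T-r$. By (1), the remaining hypothesis of Lemma~\ref{L:Step} holds.

So the construction never stops. However, at most $2T/r$ steps from $p_j$ to $p_{j+1}$ advance time by $r/2$ or more. Each other step moves the position by at least $3\cdot2^{-N}$, and so contains a $2^{-N}$-exit time. By Lemma~\ref{L:Barrier}(b), there are at most $T/\kappa_N$ such steps. This is a contradiction.
\end{proof}

\section{Coupling and comparison}

We prove (i)$\Rightarrow$(ii), (iii)$\Rightarrow$(v)$\Rightarrow$(i), and (i)$\Leftrightarrow$(iv) in Theorem~\ref{T:Main}. The implication (ii)$\Rightarrow$(iii) is immediate.

\subsection{Euler schemes}
Let $F$ be as in \eqref{E:F}, let $\xi\in C_b(\bL_{nd})$, and let $\delta\ge0$. Write $\cN_\delta(P):=\prod_i\cN_\delta(p^i,a^i)$, suppressing the dependence on $(\alpha,\beta)$. Define $U=U_{h,\delta}$ and $V=V_{h,\delta}$ by $U=V=\xi$ at times $t>T-h$ and otherwise by
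\begin{equation}\label{E:Scheme}
\begin{split}
U(P)&=\sup_\alpha\inf_\beta\Big\{\sup_{\ell\in\cN_\delta(P)}\mathbf{T}_\ell[U(P\oplus\cdot)_*]+hf_{\alpha\beta}(P,U(P))\Big\},\\
V(P)&=\sup_\alpha\inf_\beta\Big\{\inf_{\ell\in\cN_\delta(P)}\mathbf{T}_\ell[V(P\oplus\cdot)^*]+hf_{\alpha\beta}(P,V(P))\Big\}.
\end{split}
\end{equation}
The stars denote lower and upper semicontinuous envelopes on $\R^{nd}$, which ensure measurability. Each right-hand side is continuous and nonincreasing in the unknown, so the equations have unique solutions. By induction,
\[
|U|,|V|\le Y:=\norm{\xi}_\infty+T\norm{F(\cdot,0,0)}_\infty.
\]

Define the admissible operator
\[
F^\delta(P,y,\ph):=\sup_\alpha\inf_\beta\Big\{\sup_{\ell\in\cN_\delta(P)}\min_{\pi\in\Pi(\ell)}\pi\ph+f_{\alpha\beta}(P,y)\Big\},
\]
and define $F_\delta$ with an infimum over $\ell$ instead. Then $F^0=F_0=F$. If $\delta<\delta'$, then $\cN_\delta(P)\subset\cN_{\delta'}(P')$ for all $P,P'$ near a given point and all $\alpha,\beta$. Hence
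\begin{equation}\label{E:Prec}
F^\delta\prec F^{\delta'},\qquad F_{\delta'}\prec F_\delta .
\end{equation}
Let $h_k\to0$. By \eqref{E:Cons}, the functions $V_{h_k,\delta}$ satisfy \eqref{E:S} for $F_\delta$, if $R_k\to\infty$ slowly enough. The functions $U_{h_k,\delta}$ satisfy both \eqref{E:S} and its supersolution counterpart for $F^\delta$.

\subsection{Sufficiency}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)}]
Let $u$ be a subsolution and $v$ a supersolution for $F$, with $u\le v$ at time $T$. By Hahn's insertion theorem, there is a continuous $\xi$ with $u\le\xi\le v$ at time $T$. Extend it by $\xi(P):=\xi(T,\om^P)$.

\textit{Step 1.} Fix $\delta>0$ and $h_k\to0$. By Lemma~\ref{L:Stab} and \eqref{E:Prec}, the lower relaxed limit of $U_{h_k,\delta}$ is a supersolution for $F^{\delta/2}$ that dominates $\xi$ at time $T$. Since $F\prec F^{\delta/2}$, Theorem~\ref{T:Margin} applies. Together with the symmetric argument, it gives
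\begin{equation}\label{E:Sandwich}
u\le\liminf_kU_{h_k,\delta},\qquad v\ge\limsup_kV_{h_k,\delta}.
\end{equation}

\textit{Step 2.} Fix $P_0\in\Lambda_{nd}$ and $\eps>0$. For $t_P=t_{P'}$, let
\[
\Omega(P,P'):=|\xi(P)-\xi(P')|\vee\sup_{\alpha,\beta,\,|y|\le Y}|f_{\alpha\beta}(P,y)-f_{\alpha\beta}(P',y)|.
\]
Let $B=B_{N,P_0}$ be the barrier for $\cK_n$, with $M>\sup\Omega$ and $B(P_0)\le\eps$. For some $N$,
\begin{equation}\label{E:Modulus}
\Omega(P,P')\le\eps+N\sum_iD(p^i,p'^i)+B(P)\qquad\text{whenever }P\succeq P_0.
\end{equation}
Otherwise there are $P_N,P'_N$ with $\Omega(P_N,P'_N)>\eps$, $B_{N,P_0}(P_N)<M$, and $\dist(P_N,P'_N)\to0$. This contradicts Lemma~\ref{L:Barrier}(c) and the continuity of the data. Fix such an $N$. It depends neither on $h$ nor on $\delta$.

By Lemma~\ref{L:Barrier}(a) and Lemma~\ref{L:Cons}, if $h$ is small, then
\begin{equation}\label{E:BStep}
\int B(P\oplus z)\,\gamma(dz)\le B(P)+\eps h
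\end{equation}
for all $\ell\in\cK^n$, $\gamma\in\Gamma_h(\ell)$, and $P\succeq P_0$ with $t_P\le T-h$.

\textit{Step 3.} For $P\succeq P_0$ and $t=t_P=t_{P'}$, put
\[
E(P,P'):=\eps(1+T-t)+N\sum_iW_{h,\delta}(p^i,p'^i)+B(P).
\]
Then $\Omega\le E$ by \eqref{E:Modulus}. We show by backward induction that
\begin{equation}\label{E:UV}
U(P)-V(P')\le(1+T-t)E(P,P').
\end{equation}
This is clear if $t>T-h$. Otherwise, fix $\alpha$, $\beta$, $\ell\in\cN_\delta(P)$, $\ell'\in\cN_\delta(P')$, and $\gamma'\in\Gamma_h(\ell')$. By the definition of $W$, there are $\gamma^i\in\Gamma_h(\ell^i,\ell'^i)$ with
\[
\int W(p^i\oplus z,p'^i\oplus z')\,\gamma^i(dz,dz')\le W(p^i,p'^i).
\]
Draw $Z'$ with law $\gamma'$. Then draw each $Z^i$ conditionally on $Z'^i$ so that $(Z^i,Z'^i)$ has law $\gamma^i$. The law of $Z$ belongs to $\Gamma_h(\ell)$, so \eqref{E:BStep} gives $\mathbb{E}[E(P\oplus Z,P'\oplus Z')]\le E(P,P')$. Since $\gamma'$ was arbitrary, the induction hypothesis yields
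\[
\mathbf{T}_\ell[U(P\oplus\cdot)_*]-\mathbf{T}_{\ell'}[V(P'\oplus\cdot)^*]\le(1+T-t-h)E(P,P').
\]
We may assume that $U(P)>V(P')$. Then
\[
f_{\alpha\beta}(P,U(P))\le f_{\alpha\beta}(P,V(P'))\le f_{\alpha\beta}(P',V(P'))+E(P,P').
\]
Inserting both estimates into \eqref{E:Scheme} proves \eqref{E:UV}.

By \eqref{E:Sandwich} and \eqref{E:UV},
\[
u(P_0)-v(P_0)\le(1+T)\Big[(2+T)\eps+N\sum_i\limsup_{h\downarrow0}W_{h,\delta}(p^i_0,p^i_0)\Big].
\]
Let $\delta\to0$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:WP}]
Uniqueness follows from comparison. Let $h_k\to0$. Since $F$ is continuous in $P$, Lemma~\ref{L:Stab} shows that the upper and lower relaxed limits $\bar u$ and $\underline u$ of $U_{h_k,0}$ are a subsolution and a supersolution, with $\bar u\le\xi\le\underline u$ at time $T$. By comparison, $\bar u=\underline u$. This function is the solution, and equality of the relaxed limits gives uniform convergence on compact sets. The same argument applies to $V_{h_k,0}$.
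\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of \textup{(iii)}$\Rightarrow$\textup{(v)}]
The function $v(p,p'):=\one_{\{p\ne p'\}}$ is lower semicontinuous. We first check that it is a supersolution for $\widehat F$. Let $-\ph$ be an upper test function for $-v$ at $P=(p,p')$. Since $v(P\oplus0)=v(P)$ for every step size, $\partial_t\ph(P)\le0$. If $p\ne p'$, then $v(P\oplus\cdot)=1$, so $\ph_P$ is maximal at $0$ and $\pi\ph_P\le0$ for every $\pi$. If $p=p'$, then $z\mapsto\ph_P(z,z)$ is maximal at $0$, so $\pi\ph_P\le0$ for the coupling of $L_a(p)$ with itself along the diagonal. In both cases, $\partial_t\ph(P)+\widehat F(P,\ph_P)\le0$.

For $R\ge1+T$, define $\Phi=\Phi_{h,R}$ by $\Phi:=D$ at times $t>T-h$ and otherwise by
\[
\Phi(P):=\frac hR+\inf\big\{\ph(0)+h\widehat F(P,\ph):\norm{\ph}\le R,\ \Phi(P\oplus\cdot)\le\ph\big\}.
\]
Using constant functions $\ph$ for the upper bound and \eqref{E:Cons} for the lower bound, we obtain by induction
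\[
-(T-t_P)R\,e(h,0)\le\Phi(P)\le1+(T-t_P)/R .
\]
Because of the term $h/R$, the function $\Phi$ is an $(h,R)$-penalty.

Suppose that (v) fails for some $p$ and $\eps$. Then there are $R_k\to\infty$ and $h_k\to0$ such that $R_ke(h_k,0)\le1$ and $\Phi_{h_k,R_k}(p,p)>\eps$. These functions are uniformly bounded and satisfy \eqref{E:S} for $\widehat F$ with $\eps_k=1/R_k$. By Lemma~\ref{L:Stab}, their upper relaxed limit $\bar u$ is a subsolution for $\widehat F$, and $\bar u\le D\le v$ at time $T$. But $\bar u(p,p)\ge\eps>v(p,p)$, contrary to (iii).
\end{proof}

\begin{proof}[Proof of \textup{(v)}$\Rightarrow$\textup{(i)}]
Let $\Phi$ be an $(h,R)$-penalty, and let $\ph$ be its majorant at $P=(p,p')$. For $\ell\in\cN_\delta(p,a)$ and $\ell'\in\cN_\delta(p',a)$, \eqref{E:Cons} gives
\[
\mathbf{T}_{(\ell,\ell')}\ph\le\ph(0)+h\widehat F(P,\ph)+hR\,e(h,\delta)\le\Phi(P)+hR\,e(h,\delta).
\]
By induction, $W_{h,\delta}(P)\le\Phi(P)+(T-t_P)R\,e(h,\delta)$. Thus (v) implies that $W_{h,\delta}(p,p)\le\eps+TR\,e(h,\delta)$ for small $h$, and (i) follows.
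\end{proof}

\subsection{Games}
The equivalence of (i) and (iv) follows from an exact formula.

\begin{proposition}\label{P:Games}
For all $h,\delta>0$ and $(p,p')\in\bL_{2d}$,
\[
W_{h,\delta}(p,p')=\sup_\fg\big(\val^+_\fg(p)-\val^-_\fg(p')\big).
\]
\end{proposition}

\begin{proof}
By induction, the values are bounded, $\val^+_\fg$ is lower semicontinuous, and $\val^-_\fg$ is upper semicontinuous in the uniform norm. Constants are games, and a constant can be added to a game. Any two games at the same time have a maximum and a minimum, that is, games whose values $\val^\pm$ are the pointwise maxima or minima. For the maximum, stack the rows of the two matrices, repeating columns if necessary. For the minimum, let a row be a pair of rows, and take the disjoint union of the columns.

We argue by backward induction. If $t_p>T-h$, the supremum is $D(p,p')$, attained by $\xi=D(\cdot,p')$. Let $t_p\le T-h$. Integrating the induction hypothesis against optimal couplings gives $\val^+_\fg(p)-\val^-_\fg(p')\le W(p,p')$.

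For the converse, fix $a$, $\ell\in\cN_\delta(p,a)$, $\ell'\in\cN_\delta(p',a)$, and $\eps>0$. Put $w(z,z'):=W(p\oplus z,p'\oplus z')$. By Kantorovich duality for nonnegative lower semicontinuous costs \cite[Theorem~5.10]{Villani}, there are bounded continuous $\psi,\psi'$ with $\psi(z)-\psi'(z')<w(z,z')$ and
\[
\int\psi\,d\mu^\ell_h-\int\psi'\,d\mu^{\ell'}_h\ge\mathbf{T}_{(\ell,\ell')}w-\eps .
\]
For each $(z,z')$, the induction hypothesis gives, after adding a constant, a game with $\val^+(p\oplus z)>\psi(z)$ and $\val^-(p'\oplus z')<\psi'(z')$.

Let $S$ be a closed ball. For fixed $z$, semicontinuity and compactness show that a finite minimum of these games satisfies $\val^-(p'\oplus\cdot)<\psi'$ on $S$. This minimum still satisfies $\val^+(p\oplus\cdot)>\psi$ near $z$. A finite maximum over $z$ satisfies both inequalities on $S$. Truncate this game between the constants $-C$ and $C$, where $C>\norm{\psi}_\infty\vee\norm{\psi'}_\infty$, and call the result $\fg'$. The game $\fg$ with the single entry $(a,\fg')$ satisfies
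\[
\val^+_\fg(p)-\val^-_\fg(p')\ge\mathbf{T}_{(\ell,\ell')}w-\eps-2C\big(\mu^\ell_h(S^c)+\mu^{\ell'}_h(S^c)\big).
\]
Let $S\uparrow\R^d$ and $\eps\to0$, and take the supremum over $a,\ell,\ell'$.
\end{proof}

This completes the proof of Theorem~\ref{T:Main}.

\section{Explicit criteria}

\begin{lemma}\label{L:Concave}
Let $G\in C^3([0,\infty))$ be concave, nondecreasing, and constant on $[1,\infty)$. Let $s>0$, and let $\nu(z)$ be the square root of $s^2+|z-z_1|^2$ or of $s^2+|z-z_1|^2+|z-z_2|^2$. Put $\nu_0:=\nu(0)$. Then $\norm{G\circ\nu}$ is bounded independently of $z_1,z_2$, and
\[
\hat\pi(G\circ\nu)\le3G'(\nu_0)[\pi]_{\nu_0}\qquad\text{for all }\pi\in\fL_{2d}.
\]
\end{lemma}

\begin{proof}
The first claim holds because the derivatives of $G\circ\nu$ vanish unless $s\le\nu<1$. If $\nu_0\ge1$, then $G\circ\nu$ is maximal at $0$, and the inequality is clear. Otherwise, use $G(\nu)-G(\nu_0)\le G'(\nu_0)(\nu\wedge1-\nu_0)$. The function $\nu$ is $\sqrt2$-Lipschitz, and concavity of the square root gives $\nu(z)\le\nu_0+\nabla\nu(0)\cdot z+|z|^2/\nu_0$. Hence $\nabla^2(G\circ\nu)(0)\le2G'(\nu_0)\nu_0^{-1}I$ and
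\[
\nu(z)\wedge1-\nu_0-\nabla\nu(0)\cdot\chi(z)\le3\min\{|z|^2/\nu_0,|z|,1\}.
\]
Insert these bounds into the formula for $\hat\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Criteria}]
We verify Theorem~\ref{T:Main}(v). Fix $\eps\in(0,1)$. For $P=(p,p')$, write $t:=t_P$, $x:=x_p-x_{p'}$, and $S:=\norm{\om^p-\om^{p'}}_\infty$.

(a) The function $r\mapsto\eps/\rho(2r)$ is nonincreasing and not integrable at $0$. So there is a function $G$ as in Lemma~\ref{L:Concave} with $G(0)=0$, $G=1$ on $[\eps/2,\infty)$, and $G'(r)\rho(2r)\le\eps$ on $(0,\eps/2)$. Choose $s>0$ with $G(s)\le\eps$, and put
\[
\nu_0:=\sqrt{s^2+|x|^2+(S-|x|)^2},\qquad\Phi(P):=\eps+G(\nu_0)+5\eps(T-t).
\]
Since $S\le\sqrt2\,\nu_0$, we have $\Phi\ge D$. Also $\Phi(p,p)\le(2+5T)\eps$.

Let $y$ be a point nearest to $x$ with $|y|=S$. A step $(z,z')$ replaces $x$ by $\tilde x:=x+z-z'$, and it replaces $S-|x|$ by $(S-|\tilde x|)^+\le|\tilde x-y|$. Thus $\Phi(P\oplus\cdot)$ is majorized by
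\[
\ph(z,z'):=\eps+G\Big(\sqrt{s^2+|\tilde x|^2+|\tilde x-y|^2}\Big)+5\eps(T-t-h),
\]
and $\ph(0)=\Phi(P)-5\eps h$. It remains to show that $\widehat F(P,\ph)\le5\eps$. If $S=0$, use the diagonal coupling. If $\nu_0\ge\eps/2$, then $\ph$ is maximal at $0$. Otherwise, $0<S=D(P)<\eps$, and the coupling from the hypothesis satisfies $[\pi]_{\nu_0}\le\sqrt2\,[\pi]_S\le\sqrt2\,\rho(2\nu_0)$. Lemma~\ref{L:Concave} then gives $\pi\ph\le3\sqrt2\,\eps\le5\eps$. So $\Phi$ is an $(h,R)$-penalty, with $R$ independent of $h$.

(b) Take $\eps$ so small that $3\rho(1)+2\lambda\le3\lambda/\eps$. Choose $r_0\in(0,\eps)$ with $12\rho(r_0)\le\eps^2$, and then $s\in(0,\eps^2)$ with $s^2\le r_0^3$. Let $G(r):=1-((1-r/\eps)^+)^4$, so that $G'\le4/\eps$ and $G''\le-3G'/\eps$. Put $\nu_0:=\sqrt{s^2+|x|^2}$ and
\[
\Phi(P):=\eps(1+T-t)+G(\nu_0)\one_{\{S<\eps\}}+\one_{\{S\ge\eps\}}.
\]
Then $\Phi\ge D$ and $\Phi(p,p)\le(5+T)\eps$. We take $\ph:=\Phi(P\oplus\cdot)$ and must show that $\widehat F(P,\ph)\le\eps$. If $S\ge\eps$, then $\ph$ is constant. Otherwise, $\ph$ is a constant plus $G(\sqrt{s^2+|x+z-z'|^2})$.

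Couple the parts $L'_a$ as in the hypothesis, or diagonally if $x=0$. If $|x|\le r_0$, use the same Brownian motion in both copies. Lemma~\ref{L:Concave} gives the bound $12\rho(r_0)/\eps\le\eps$. If $|x|>r_0$, reflect the Brownian motion in the hyperplane orthogonal to $x$. Its contribution is
\[
2\lambda\Big(G''(\nu_0)\frac{|x|^2}{\nu_0^2}+G'(\nu_0)\frac{s^2}{\nu_0^3}\Big)\le\Big(2\lambda-\frac{3\lambda}{\eps}\Big)G'(\nu_0).
\]
The other part contributes at most $3\rho(1)G'(\nu_0)$, so the sum is nonpositive.
\end{proof}

Finally, we show that the five properties in Theorem~\ref{T:Main} can fail for uniformly elliptic Markovian diffusions, and that $\rho(0+)=0$ cannot be dropped from Theorem~\ref{T:Criteria}(b).

\begin{example}
Let $d\ge2$, $A=\R^d$, and $L_a(p)=\frac12\sigma_a(x_p)^2\Delta$, where $\sigma_a(x):=1+\sqrt{|x-a|\wedge1}$. The estimate in Theorem~\ref{T:Criteria}(b) holds with $\lambda=1/2$ and constant $\rho$.

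Write $x=x_p-x_{p'}$ and take $a=x_p$. Every coupling $\pi$ of $L_a(p)$ and $L_a(p')$ is centered Gaussian, with $(|x|\wedge1)I\le\hat c\le16I$. Let $k:\R^d\to[0,1]$ be smooth away from $0$, equal to $|x|$ for $|x|\le1/2$, and constant for large $|x|$. Then $\frac12\tr(\hat c\,\nabla^2k(x))$ is at least $(d-1)/2$ for $0<|x|\le1/2$, and at least $1-C$ for $|x|\ge1/2$, with some $C\ge1$.

Choose a smooth $\zeta\le1/4$ with $\zeta(0)>0$ and $\zeta=-C$ for $|x|\ge1/2$. Choose $\tau\in(0,T)$ so small that $\frac\tau2|\tr(\hat c\,\nabla^2\zeta)|\le1/4$ whenever $0\le\hat c\le16I$. Put
\[
u(P):=k(x)+((T-t_P)\wedge\tau)\,\zeta(x)-C(T-\tau-t_P)^+.
\]
Where $x\ne0$, these bounds give $\partial_tu+\frac12\tr(\hat c\,\nabla^2_xu)\ge0$, with the right derivative in time. By the argument of Remark~\ref{R:Classical}, the subsolution inequality for $\widehat F$ holds there. Where $x=0$, there is no upper test function. Thus $u$ is a subsolution, and $u\le\one_{\{p\ne p'\}}$ at time $T$. But $u(p,p)>0$ for $T-\tau\le t_p<T$. So $\widehat F$ does not satisfy comparison. By Theorem~\ref{T:Main}, the values of games played with a single copy of this diffusion are not uniformly stable.
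\end{example}

\appendix
\section{L\'evy generators}

\begin{proof}[Proof of Lemma~\ref{L:Levy}]
We use the following classical result \cite[Theorem~VII.2.9]{JS}. Weak limits of infinitely divisible laws are infinitely divisible. Moreover, $\mu_1^{\ell_k}\to\mu_1^\ell$ if and only if
\[
b_k\to b,\qquad c_k+\int\chi\chi^\top dK_k\to c+\int\chi\chi^\top dK,\qquad\int w\,dK_k\to\int w\,dK
\]
for all bounded continuous $w$ that vanish near $0$.

(a) Norm convergence implies convergence of the characteristic exponents, and hence weak convergence. Conversely, assume weak convergence. For $s<1/2$, let $\theta_s:\R^m\to[0,1]$ be continuous, equal to $0$ for $|z|\le s$ and to $1$ for $|z|\ge2s$. Put $c_k^s:=c_k+\int\chi\chi^\top(1-\theta_s)\,dK_k$. By Taylor's formula, uniformly in $k$ and $\norm{\ph}\le1$,
\begin{align*}
\ell_k\ph&=b_k\cdot\nabla\ph(0)+\tfrac12\tr(c^s_k\nabla^2\ph(0))\\
&\quad+\int[\ph-\ph(0)-\chi\cdot\nabla\ph(0)]\,\theta_s\,dK_k+O(s),
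\end{align*}
and the same holds for $\ell$. We have $c^s_k\to c^s$, and the finite measures $\theta_sK_k$ converge weakly to $\theta_sK$. Weak convergence is uniform over uniformly bounded and uniformly Lipschitz integrands. So $\limsup_k\norm{\ell_k-\ell}=O(s)$, and $\ell_k\to\ell$. The remaining claims follow from Prohorov's theorem and the criterion above.

(b) Let $\Psi_k$ and $\Psi$ be the characteristic exponents of $\ell_k$ and $\ell$. The exponent of $(\mu_{h_k}^{\ell_k})^{[h_k]}$ is $(e^{h_k\Psi_k}-1)/h_k$, which converges pointwise to $\Psi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Cons}]
Let $\ell_k\to\ell$ in $\cK^n$ and $h_k\to0$. Since $\cK^n$ is compact, it suffices to show that $\Pi(\ell_k)$ and $S_k:=\{\gamma^{[h_k]}:\gamma\in\Gamma_{h_k}(\ell_k)\}$ both converge to $\Pi(\ell)$ in Hausdorff distance.

By Lemma~\ref{L:Levy}, any sequence $\pi_k\in\Pi(\ell_k)\cup S_k$ has marginals converging to $\ell^1,\dots,\ell^n$. It is therefore relatively compact, with limit points in $\Pi(\ell)$. It remains to approximate a given $\pi\in\Pi(\ell)$ by elements $\pi_k\in\Pi(\ell_k)$, since then $(\mu_{h_k}^{\pi_k})^{[h_k]}\in S_k$ also converges to $\pi$.

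Fix $i$. We first couple $\ell^i$ and $\ell^i_k$. By \eqref{E:Small}, their triplets satisfy $c_k\to c$. Split each L\'evy process into a drift, a Brownian part, compensated small jumps with L\'evy measure $(1-\theta_s)K$ or $(1-\theta_s)K_k$, and a compound Poisson part. Drive the Brownian parts by the same Brownian motion, and take the small jumps independent. Add mass at $0$ to $\theta_sK$ and $\theta_sK_k$ so that all these measures have the same total mass. Then use a common Poisson clock, and couple the marks by Skorohod's representation theorem.

The difference of the two processes at time $1$ is the sum of two terms. One tends to $0$ in probability as $k\to\infty$. The other is centered, with variance at most $2\sup_\cK\int_{|z|\le2s}|z|^2dK$. Letting $s=s_k\to0$ slowly, we obtain $\sigma^i_k\in\Pi(\ell^i,\ell^i_k)$ under which the difference at time $1$ tends to $0$ in probability.

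Now fix $k$. For $h>0$, glue $\mu^\pi_h$ and the measures $\mu_h^{\sigma^i_k}$, $i\le n$, along their common marginals. This gives a law $\gamma_h$ on $\R^{nd}\times\R^{nd}$. By Lemma~\ref{L:Levy}, $\gamma_h^{[h]}$ has a limit point $\Sigma_k\in\fL_{2nd}$ as $h\to0$. Its first block is $\pi$, and its $i$th pair of coordinates is $\sigma^i_k$. Let $\pi_k\in\Pi(\ell_k)$ be its second block. Under $\mu_1^{\Sigma_k}$, the difference of the two blocks tends to $0$ in probability. Hence $\mu_1^{\pi_k}\to\mu_1^\pi$, that is, $\pi_k\to\pi$.
\end{proof}

\end{document}
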